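# The microscopic response method to all orders: dc conductivity and Hall mobility of systems with topological and thermal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sum the expansion of the microscopic response method for carriers in localized states coupled to damped phonons. The conductivity tensor of the electron-phonon Hamiltonian is exactly that of a short-ranged, nonreciprocal resistor network. Its dc limit exists and is a convergent power series in the transfer integrals, at any positive temperature, coupling strength and magnetic field. The leading terms are the Miller-Abrahams conductivity and the three-site Hall term, and the remainders are bounded relative to the network conductivity. We also show that phonons shared between sites can reverse the sign of the Hall effect. For damped Einstein modes, a triangle of sites obeys Holstein's sign rule for all site energies if and only if the triangle of its three force vectors has no obtuse angle.

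## 1 Introduction

The microscopic response method (MRM) of Zhang and Drabold [1,2] follows the state of carrier and lattice in an external field and averages the resulting current. It gives the conductivity of an amorphous semiconductor as a sum of low-order diagrams with the phonons integrated out. For transitions between localized states it also gives the Hall mobility. Three difficulties remain: (i) the omitted diagrams are not bounded; (ii) in a disordered sample the higher diagrams diverge at zero frequency, so the dc limit needs a resummation; (iii) the Hall term is a multiple time integral whose sign is not known in general.

Miller and Abrahams reduced hopping conduction to a resistor network [3]. Holstein, and Friedman and Holstein, traced the Hall effect to interference on three sites [4,5]. Holstein and Emin related its sign to the product of transfer integrals round a ring [6]. The three-site term was later built into disordered networks [7-10]. These theories rest on rate equations truncated at low order, as do recent bounds on the mobility [11].

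Numerical work goes beyond rate equations for particular models [12]. Proofs of diffusion from a Hamiltonian are known for weakly coupled, translation-invariant systems [13], and disorder has been included for a Lindblad equation [14]. A small-tunnelling analysis at arbitrary coupling exists for two sites [15]. We know of no controlled derivation of the dc Hall conductivity of a disordered solid from an electron-phonon Hamiltonian.

This paper gives one, and removes (i)-(iii) for localized states. Sections 2 and 3 define the current and state the hypotheses. Section 4 integrates out the phonons. It uses the Feynman-Vernon influence functional [16] as a transfer operator on Lipschitz functions, in the manner of Ruelle [17]. Section 5 sums all diagrams with a projection of Mori's type [18] and takes the dc limit by the corrector method of homogenization [19]. Section 6 treats the Hall mobility and its sign. The Gaussian integrals are evaluated in the Supporting Information, Secs. S1-S4.

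## 2 Macroscopic current density

We put $\hbar=1$ and $\beta=1/k_BT$. Orthonormal localized states $|x\rangle$ are centred at the sites $\mathbf r_x$ of an infinite network. Each site has at most $\nu$ bonds, of length at most $\ell$. A carrier of charge $q$ in a magnetic field $\mathbf B$ has the Hamiltonian

$$H=\sum_x|x\rangle\langle x|\,h_x+T,\qquad h_x=H_v+\varepsilon_x+\Phi_x,\qquad T_{xy}=Jk_{xy}\,e^{\frac{iq}{2}\mathbf B\cdot(\mathbf r_y\times\mathbf r_x)} .\tag{1}$$

Here $H_v$ is the vibrational Hamiltonian, $\Phi_x$ is the electron-phonon coupling, and $|\varepsilon_x|\le\varepsilon_0$. The numbers $k_{xy}=k_{yx}$ are real, with $0<|k_{xy}|\le1$ on bonds and zero elsewhere. No positive lower bound on $|k_{xy}|$ is assumed, and the network need not be connected.

The sample, including its couplings, is statistically homogeneous. A periodically repeated supercell of any size is an example. Let $\mathbb E$ be the average seen from a typical site $0$. Homogeneity gives the mass-transport identity

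$$\mathbb E\sum_yf(0,y)=\mathbb E\sum_yf(y,0)\tag{2}$$

for absolutely summable, translation-covariant $f$. For stationary site functions and antisymmetric bond fields we use the $L^2$ products

$$\langle u,u'\rangle=\mathbb E\,\bar u_0u'_0,\qquad \langle F,F'\rangle=\tfrac12\mathbb E\sum_y\bar F_{0y}F'_{0y}.$$

The adjoint of $(\nabla u)_{xy}=u_y-u_x$ is $(\nabla^*F)_y=\sum_xF_{xy}$.

An operator $\varrho$ has blocks $\varrho_{xy}=\langle x|\varrho|y\rangle$ acting on the phonons. Its populations and bond currents are

$$(N\varrho)_x=\mathrm{Tr}_v\varrho_{xx},\qquad (I\varrho)_{xy}=-i\,\mathrm{Tr}_v(T_{yx}\varrho_{xy}-T_{xy}\varrho_{yx}).$$

With $\mathcal T\varrho=-i[T,\varrho]$, the continuity equation reads $N\mathcal T=\nabla^*I$.

The carriers are dilute and start from $\rho=e^{-\beta H}/Z_v$, where $Z_v=\mathrm{Tr}_ve^{-\beta H_v}$. We switch on the field $\mathbf Ee^{zt}$, $\mathrm{Re}\,z>0$, and put $\varphi_x=q\mathbf E\cdot\mathbf r_x$. Define $\varphi'$ in the same way from a second vector $\mathbf E'$. Averaging the first-order current gives

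$$\sigma(z;\mathbf E',\mathbf E)\equiv\mathbf E'\cdot\sigma(z)\mathbf E=\int_0^\infty dt\,e^{-zt}\big\langle\nabla\varphi',\,IV_t\,i[\varphi,\rho]\big\rangle ,\tag{3}$$

where $V_t\varrho=e^{-iHt}\varrho e^{iHt}$. We omit the overall factor (site density) × (fugacity), which cancels in the Hall mobility. For real $J$ the bracket in Eq. (3) is bounded in $t$ (Sec. S1), so $\sigma$ is analytic for $\mathrm{Re}\,z>0$.

## 3 Harmonic approximation and damping

The vibrations are harmonic, and $\Phi_x$ is a real linear combination of displacements. The phonons then enter only through

$$C_{xy}(t)=\langle\Phi_x(t)\Phi_y\rangle_v=\int_0^\infty d\omega\,j_{xy}(\omega)\frac{\cosh\omega(\beta/2-it)}{\sinh(\beta\omega/2)} ,\tag{4}$$

where $j(\omega)$ is a real positive semidefinite matrix. We make two assumptions, with constants $c,\kappa,\gamma>0$.

**(A) Finite memory.** $|C_{xy}(t-i\tau)|\le ce^{-\kappa|t|}$ for all $x,y$ and $0\le\tau\le\beta$.

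**(B) Dephasing.** $\Gamma_{xy}\equiv\mathrm{Re}\int_0^\infty(C_{xx}+C_{yy}-2C_{xy})\,dt\ge\gamma$ for all $x\ne y$.

The coupling may be strong, and $C_{xy}$ need not decay with distance.

The main example is a damped vibrational network. Let its coordinates $\xi$ have a dynamical matrix with $0<\omega_0^2\le\Omega^2\le\omega_1^2$ and an Ohmic friction $\eta$. Let $\Phi_x=d_x\cdot\xi$, where the force vectors $d_x$ are bounded and their mutual distances are bounded below. Then

$$j_{xy}(\omega)=\frac{\eta\omega}{\pi}\,d_x\cdot\big[(\Omega^2-\omega^2)^2+\eta^2\omega^2\big]^{-1}d_y .\tag{5}$$

Write $C(t)=\int_{\mathbb R}j(\omega)e^{-i\omega t}(1-e^{-\beta\omega})^{-1}d\omega$. A shift of the contour gives (A). Also $\Gamma_{xy}=(\eta/\beta)|\Omega^{-2}(d_x-d_y)|^2$, which gives (B).

The infinite system is defined by the Dyson series in $T$. Each term is a Gaussian average determined by $C$. On a bounded time interval the $n$th term is at most $\mathrm{const}^n/n!$. The sum is therefore the limit of systems with finitely many sites and modes, and identities between their currents pass to the limit.

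Below, $K$, $J_0$, $J_1$, $z_1$ and $m_*$ are positive constants depending only on $\nu,\beta,\varepsilon_0,c,\kappa,\gamma$. The value of $K$ may change from line to line. Until the network equations are solved, $J$ may be complex.

## 4 Evolution equation

We describe the phonons by their influence on the future of the carrier. Let $\mathcal D$ be the set of real measurable $\Delta_w(s)$, $s\ge0$, with $\sum_w|\Delta_w(s)|\le2$. Give it the metric defined by

$$|\Delta|=\frac\kappa2\int_0^\infty e^{-\kappa s}\sum_w|\Delta_w(s)|\,ds ,$$

so that $|\Delta|\le1$ on $\mathcal D$. With $:\!e^A\!:\,=e^A/\langle e^A\rangle_v$, represent $\varrho$ by the functions

$$\Psi_{xy}(\Delta)=\mathrm{Tr}_v\Big[\varrho_{xy}:\!e^{-i\int ds\sum_w\Delta_w(s)\Phi_w(s)}\!:\Big].\tag{6}$$

The maps $N$ and $I$ read off values at $\Delta=0$, and $\mathcal T$ acts only on the site indices.

The norm of a function on $\mathcal D$ is its supremum plus its Lipschitz constant. This norm is submultiplicative. Let $\mathcal B$ be the Banach space with norm $\|\Psi\|=\sup_{x,y}\|\Psi_{xy}\|$, and let $\mathcal B_0$ be the subspace $N\Psi=0$. On $\mathcal B$ we have $\|\mathcal T\|\le2\nu|J|$. Time integrals are taken pointwise in $(x,y,\Delta)$.

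At $J=0$, Wick's theorem (Sec. S1) gives the evolution

$$(U_t\Psi)_{xy}(\Delta)=e^{-a_{xy}(t)-b_{xy}(t,\Delta)}\,\Psi_{xy}(\Delta^{xy,t}),\tag{7}$$

$$a_{xy}(t)=i(\varepsilon_x-\varepsilon_y)t+\int_0^t(t-s)\big[C_{xx}+\overline{C_{yy}}-2\,\mathrm{Re}\,C_{xy}\big](s)\,ds,$$

$$b_{xy}(t,\Delta)=\int_0^\infty ds\int_0^tds'\sum_w\Delta_w(s)\big[C_{wx}-\overline{C_{wy}}\big](s+s').$$

The function $\Delta^{xy,t}(s)$ equals $\delta_x-\delta_y$ for $s<t$ and $\Delta(s-t)$ for $s\ge t$.

Put $c_1=4c/\kappa^2$. Three estimates follow from (A) and (B).

1. The term $b_{xy}$ is linear in $\Delta$ and $|b_{xy}|\le c_1|\Delta|$. Hence $\|e^{-b_{xy}}\|\le e^{2c_1}$ at all times.
2. We have $a_{xx}=0$, and $\mathrm{Re}\,a_{xy}\ge\gamma t-c_1$ for $x\ne y$.
3. The map $\Delta\mapsto\Delta^{xy,t}$ contracts distances by $e^{-\kappa t}$. For $x=y$ it fixes $\Delta=0$.

Off-diagonal blocks therefore decay as $e^{-\gamma t}$. A diagonal block with $\Psi_{xx}(0)=0$ has norm at most $2e^{2c_1-\kappa t}\|\Psi_{xx}\|$ at time $t$. With $\kappa_1=\min(\kappa,\gamma)$,

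$$NU_t=N,\qquad\|U_t\|_{\mathcal B}\le K,\qquad\|U_t\|_{\mathcal B_0}\le Ke^{-\kappa_1t}.\tag{8}$$

Write $U(z)$ and $V(z)$ for Laplace transforms. The Dyson series gives $V(z)=(1-U(z)\mathcal T)^{-1}U(z)$ for $\mathrm{Re}\,z>K|J|$.

We next construct the initial states. The block $\rho_{xy}$ is a sum over walks $y=x_0,x_1,\dots,x_n=x$, integrated over the jump times $0<\tau_1<\dots<\tau_n<\beta$. A walk $x(\tau)$ has the weight

$$\prod_i(-T_{x_ix_{i-1}})\exp\Big[-\!\int\!\varepsilon_{x(\tau)}d\tau+\!\iint_{\tau>\tau'}\!\!C_{x(\tau)x(\tau')}(-i\tau+i\tau')+i\!\iint\!\sum_w\Delta_w(s)C_{wx(\tau)}(-s-i\tau)\Big].\tag{9}$$

By (A), the exponential has norm at most $K$, whatever the number of jumps. Walks with $n$ jumps contribute at most $K(\nu\beta|J|)^n/n!$.

For a bounded site function $u$, define $Ru$ by multiplying (9) by $\int u_{x(\tau)}d\tau$. For a bounded bond field $F$, define $SF$ by multiplying (9) by $i\sum_iF_{x_{i-1}x_i}$ and setting the diagonal blocks to zero. Then

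$$Ru=\frac1{Z_v}\int_0^\beta e^{-(\beta-\tau)H}ue^{-\tau H}d\tau,\qquad S\nabla u=i[u,\rho],\qquad S\nabla\varphi=i[\varphi,\rho],\qquad NS=0.$$

Each $F_e$ in $SF$ comes with the transfer integral of the same bond $e$. Thus

$$S=J\tilde Sk,\qquad I=Jk\tilde I,\tag{10}$$

where $k$ is multiplication by $k_e$. The maps $R$, $\tilde S$ and $\tilde I$ are analytic in $J$ and bounded by $K$ for $|J|\le1/\beta$.

Differentiating the integrand of $Ru$ with respect to $\tau$ gives $[H,Ru]=[u,\rho]$. Consequently

$$IV(z)(S\nabla u+zRu)=IRu,\qquad\nabla^*IRu=0.\tag{11}$$

The current $IR\delta_w$ has no divergence and decays faster than exponentially away from $w$. Summation by parts gives $\sum_e(\nabla\varphi')_e(IR\delta_w)_e=0$. Equation (2) then shows that, for bounded stationary $u$,

$$\langle\nabla\varphi',IRu\rangle=0.\tag{12}$$

So $IRu$ is a magnetization current and carries no charge across the sample.

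## 5 Conductivity

### 5.1 The exact conductances

The susceptibility $\chi=NR$ equals $\beta p+O(J)$, where $p_x=\mathrm{Tr}_ve^{-\beta h_x}/Z_v\ge e^{-\beta\varepsilon_0}$. It is invertible for small $J$, and $Q=1-R\chi^{-1}N$ projects $\mathcal B$ onto $\mathcal B_0$. By Eq. (8), the series

$$Y(z)=U(z)\sum_{n\ge0}\big(Q\mathcal TU(z)\big)^n$$

converges on $\mathcal B_0$ for $|J|\le J_1$ and $\mathrm{Re}\,z\ge-\kappa_1/2$. This region contains $z=0$. Define

$$G(z)=IY(z)S=J^2kM(z)k,\qquad M(z)=\tilde IY(z)\tilde S=\sum_{n\ge0}J^nM_n(z).\tag{13}$$

Cauchy's estimate gives $|M_n(e,e')|\le KJ_1^{-n}$.

Expand $Q$ and $\chi^{-1}$ in Eq. (13). Every term is a product of Gaussian averages, each starting with $R$ or $S$ and ending with $N$ or $I$. In each average the hops form a closed walk, and consecutive walks share a site. A term of $M_n(e,e')$ contains $n+2$ hops, two of them on $e$ and $e'$.

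It follows that $M_n$ is gauge invariant and stationary, and vanishes unless $e$ and $e'$ are within $n$ steps. It also follows that, for a fixed direction of $\mathbf B$, $M_n(e,e')$ is a finite sum of exponentials $e^{i\lambda B}$ with $|\lambda|\le|q|\ell^2(n+2)^2$. Bernstein's inequality bounds the derivative of such a sum by $\max|\lambda|$ times its supremum over real $B$.

By Eq. (2) and the Schur test, row and column sums bound the $L^2$ norm. Hence

$$\|M_n\|\le K(\nu/J_1)^n,\qquad\|\partial_BM_n\|\le K|q|\ell^2(n+2)^2(\nu/J_1)^n .\tag{14}$$

In the same way $\chi=\beta p+O(J)$ on $L^2$. For real $J$ its kernel is real and symmetric, by cyclicity of the trace.

The leading term $M_0(z)$ is diagonal. In Sec. S2 we find its value $m$ at $z=0$:

$$m_{xy}=\frac\beta{Z_v}\int_{-\infty}^\infty dt\,\mathrm{Tr}_v\big[e^{-(\beta/2-it)h_x}e^{-(\beta/2+it)h_y}\big]\ge m_*>0.\tag{15}$$

Thus $J^2k_{xy}^2m_{xy}$ is the multiphonon golden-rule conductance. Since $M(z)$ is analytic and bounded, we can choose $z_1$ and $J_0$ so that

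$$\mathrm{Re}\langle F,M(z)F\rangle\ge\tfrac12m_*\|F\|^2\qquad(|z|\le z_1,\ |J|\le2J_0).\tag{16}$$

### 5.2 Kirchhoff equations

For large real $z$, a Neumann series gives a bounded stationary solution of

$$z\chi u=\nabla^*G(z)(\nabla\varphi-\nabla u).\tag{17}$$

Put $\Xi=Y(z)S(\nabla\varphi-\nabla u)$. By the definition of $Y$,

$$\Xi=U(z)\big[S(\nabla\varphi-\nabla u)+Q\mathcal T\Xi\big].$$

The continuity equation and Eq. (17) give $Q\mathcal T\Xi=\mathcal T\Xi-zRu$. Therefore

$$\Xi=V(z)(S\nabla\varphi-S\nabla u-zRu).$$

Applying $I$ and using Eq. (11), we obtain the microscopic current

$$IV(z)S\nabla\varphi=G(z)(\nabla\varphi-\nabla u)+IRu .$$

The last term drops out on averaging, by Eq. (12), and

$$\sigma(z;\mathbf E',\mathbf E)=\langle\nabla\varphi',G(z)(\nabla\varphi-\nabla u)\rangle.\tag{18}$$

Now let $J$ be real with $0<|J|\le J_0$. Put $D=k\nabla$ and $A(z)=z\chi+J^2D^*M(z)D$. We show that $A(z)$ is invertible on $L^2$ for $\mathrm{Re}\,z\ge0$, $z\neq0$.

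For $|z|\ge z_1$ a Neumann series suffices, once $J_0$ is small. For $|z|\le z_1$, the number $z\langle v,\chi v\rangle$ lies in the closed right half plane. By Eq. (16), $\langle Dv,MDv\rangle$ lies in a strictly narrower sector. The two cannot cancel, so

$$|\langle v,A(z)v\rangle|\ge K^{-1}\big(|z|\,\|v\|^2+J^2\|Dv\|^2\big).\tag{19}$$

This proves invertibility. By analytic continuation, Eq. (18) holds for all $\mathrm{Re}\,z>0$. It extends continuously to every nonzero real frequency, $z=-i\omega$.

### 5.3 The dc limit

Let $P$ be the orthogonal projection onto the closure of the range of $D$. By Eq. (16) and the Lax-Milgram lemma, there is a unique $\psi=P\psi$ with $PM(0)(D\varphi-\psi)=0$.

Given $\delta>0$, choose $v$ with $\|Dv-\psi\|\le\delta$. Then

$$A(z)(u-v)=J^2D^*\big[M(z)(D\varphi-Dv)-M(0)(D\varphi-\psi)\big]-z\chi v .$$

Pair this with $u-v$ and use Eq. (19):

$$J^2\|D(u-v)\|^2\le K\big[J^2(\delta+|z|\,\|D\varphi\|)^2+|z|\,\|v\|^2\big].$$

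Letting $z\to0$ and then $\delta\to0$ gives $Du\to\psi$. The dc limit therefore exists:

$$\sigma_{dc}=J^2\langle D\varphi',M(0)(D\varphi-\psi)\rangle .$$

Let $F=D\varphi-\psi_0$ solve the same problem with $m$ in place of $M(0)$, so that $PmF=0$. Define $F'$ likewise from $\varphi'$. These fields do not depend on $J$ or $\mathbf B$. The quantities $f=F/k$ are the potential drops of the Miller-Abrahams network, whose conductivity is $\sigma_{MA}=J^2\langle F',mF\rangle$.

Write $M=M(0)=m+\delta M$. Then $\psi-\psi_0=(PMP)^{-1}P\,\delta M\,F$. We may replace $D\varphi'$ by $F'$ in $\sigma_{dc}$, which gives

$$\frac{\sigma_{dc}}{J^2}=\langle F',MF\rangle-\langle F',\delta M\,P(PMP)^{-1}P\,\delta M\,F\rangle .\tag{20}$$

By Eqs. (14) and (16), the right side is analytic for complex $|J|\le2J_0$. Put $[\mathbf E]=\langle F,mF\rangle^{1/2}$. The right side is bounded by $K[\mathbf E][\mathbf E']$, and its $B$ derivative by $K|q|\ell^2[\mathbf E][\mathbf E']$. Cauchy's estimate and $\|\delta M\|\le K|J|$ now give the first result.

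**Result 1.** *Assume (A) and (B), and let $J$ be real with $0<|J|\le J_0$. For every $\mathbf B$, the conductivity (3) is given exactly by the network equations (17) and (18). Its limit as $z\to0$ exists and is the convergent series*

$$\sigma_{dc}=\sum_{n\ge2}J^n\sigma_n,\qquad|\sigma_n|\le\frac{K[\mathbf E][\mathbf E']}{(2J_0)^n},\qquad|\partial_B\sigma_n|\le\frac{K|q|\ell^2[\mathbf E][\mathbf E']}{(2J_0)^n}.\tag{21}$$

*The first term is $\sigma_{MA}$, and*

$$|\sigma_{dc}(\mathbf E,\mathbf E)-\sigma_{MA}(\mathbf E,\mathbf E)|\le K|J|\,\sigma_{MA}(\mathbf E,\mathbf E).\tag{22}$$

The error is relative, and $K$ does not depend on the distribution of the $k_{xy}$. Equation (22) thus holds for exponentially broad distributions of transfer integrals, and arbitrarily close to a percolation threshold.

The resummation is essential. At fixed $z$, the $J^2$ term of Eq. (18) is $J^2\langle D\varphi',M_0(z)D\varphi\rangle$, an arithmetic mean of conductances. At $z=0$ and $\mathbf E'=\mathbf E$ it exceeds $\sigma_{MA}$, unless the uniform field already satisfies Kirchhoff's law. The difference comes from $u$, whose expansion contains all powers of $J^2/z$.

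## 6 Hall mobility

### 6.1 The leading term and its error

The Hall conductivity is $\sigma^H=\frac12[\sigma_{dc}(\mathbf B)-\sigma_{dc}(-\mathbf B)]$. The coefficient $\sigma_2$ does not depend on $\mathbf B$, and Eq. (20) gives $\sigma_3=\langle F',M_1(0)F\rangle$.

At order $J^3$ the projection $Q$ in Eq. (13) may be replaced by $1$. Indeed, at $J=0$ it changes only diagonal blocks, and $IU(z)$ does not read those. What remains is a sum over the triangles of the network.

The fields $f$ and $f'$ are limits of gradients, so they are gradients on each triangle. Each triangle therefore contributes the third-order response of three isolated sites. Section S3 shows that the odd part of this response is

$$\beta\,\Theta\;\mathrm{Im}(T_{12}T_{23}T_{31})\,(f'_{12}f_{13}-f'_{13}f_{12}),\tag{23}$$

$$\Theta=\frac1{Z_v}\iint_{\mathbb R^2}dt_1dt_2\,\mathrm{Tr}_v\prod_{i=1}^3e^{-(\beta/3+it_i)h_i},\qquad t_3=-t_1-t_2 .\tag{24}$$

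The number $\Theta$ is real and symmetric in the three sites. Let $\boldsymbol{\mathcal A}=\frac12(\mathbf r_2-\mathbf r_1)\times(\mathbf r_3-\mathbf r_1)$ be the vector area. Combining Eqs. (21) and (23) gives the second result.

**Result 2.** *Under the hypotheses of Result 1,*

$$\sigma^H=-\frac{\beta J^3}3\,\mathbb E\sum_{\triangle\ni0}k_{12}k_{23}k_{31}\,\Theta\,\sin(q\mathbf B\cdot\boldsymbol{\mathcal A})\,(f'_{12}f_{13}-f'_{13}f_{12})+\mathcal R,\tag{25}$$

$$|\mathcal R|\le K|qB|\ell^2J^4[\mathbf E][\mathbf E'] .$$

*If the shortest ring has $n_0$ bonds, then $|\sigma^H|\le K|qB|\ell^2(|J|/2J_0)^{n_0}[\mathbf E][\mathbf E']$.*

For the last statement, note that closed walks of fewer than $n_0$ steps retrace themselves and carry no phase. Hence $\sigma_n$ does not depend on $\mathbf B$ for $n<n_0$.

The leading term of Eq. (25) has the form obtained from rate equations in Refs. [7-10]. What is new is its derivation from the Hamiltonian, with a remainder that is itself proportional to $B$.

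For an isotropic sample with $\sigma_{MA}>0$ and $\mathbf B\parallel\hat{\mathbf z}$, define

$$\mu_H=\frac{\sigma^H(\hat{\mathbf x},\hat{\mathbf y})}{B\,\sigma_{dc}(\hat{\mathbf x},\hat{\mathbf x})}.$$

Equations (22) and (25) determine $\mu_H$ with an error at most $K|q|\ell^2J^2$. This bound is uniform as $B\to0$ and as $\sigma_{MA}\to0$.

### 6.2 The sign

Holstein's rule [6] fixes the sign of a triangle's contribution from $q$ and the product of its transfer integrals. In Eq. (25) the rule amounts to $\Theta>0$.

Define the corner spectral density $j_1=j_{11}-j_{12}-j_{13}+j_{23}$, and $j_2,j_3$ by permutation. If each site has its own phonons, then $j_i=j_{ii}\ge0$. Shared phonons can make $j_i$ negative. Section S4 proves the following.

**Result 3.** *(a) If $j_1,j_2,j_3\ge0$ at all frequencies, then $\Theta>0$ for all site energies.*

*(b) In the damped network (5), suppose that $(d_1-d_2)\cdot(d_1-d_3)<0$. Then, at every temperature and coupling strength, there are site energies for which $\Theta<0$.*

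For Einstein modes, $\Omega^2=\omega_0^2$, the density $j_1(\omega)$ is a positive function times $(d_1-d_2)\cdot(d_1-d_3)$. The criterion is then sharp: *Holstein's rule holds for all site energies if and only if the triangle $d_1d_2d_3$ has no obtuse angle.*

The reversal survives in a macroscopic sample. Take a triangular lattice with $k=1$, and colour it so that each triangle has colours 1, 2 and 3. Give each site a private Einstein mode with coupling $a_0>0$. Give each 2-3 bond a mode with couplings $b_0$ and $-b_0$ to its two ends. Let $\varepsilon_x$ depend only on colour.

All triangles then have the same $\Theta$, and the scalar product at corner 1 is $a_0^2-b_0^2$. Threefold symmetry about every site gives $f=\nabla\varphi$. Equation (25) becomes

$$\sigma^H(\hat{\mathbf x},\hat{\mathbf y})=-4\beta q^2\mathcal A\,J^3\,\Theta\sin(qB\mathcal A)+O(BJ^4).\tag{26}$$

Take $b_0>a_0$, energies with $\Theta<0$, a weak field and a small negative $J$. Electrons then have a positive Hall mobility.

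The leading term of Eq. (26) is unchanged by $(q,J)\to(-q,-J)$, which turns electrons into holes. Holes with $\Theta>0$ therefore have a negative Hall mobility. Both signs can thus be anomalous with three-site processes alone and with all electronic transfer integrals negative. We do not claim that this mechanism operates in amorphous silicon.

## 7 Conclusion

For localized states coupled to damped phonons, the diagrams of the MRM sum to the network equations (17) and (18). The dc conductivity and Hall conductivity are convergent series, with errors measured against the network conductivity itself. The sign of the three-site Hall term depends on the angles between the force vectors as well as on the transfer integrals.

The scope is narrower than that of Ref. [1] in two respects: extended states are not included, and the carriers are nondegenerate. The transfer integrals are taken to be independent of the displacements. Assumptions (A) and (B) exclude undamped acoustic phonons. The radius $J_0$ is conservative and depends on temperature, so the limit of zero temperature at fixed $J$ is not covered.

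## Supporting Information

### S1 Sum over phonon states

Let $\mathcal W(\Delta)$ be the normal-ordered exponential in Eq. (6). At $J=0$ we need $e^{ih_yt}\mathcal W(\Delta)e^{-ih_xt}$. Apart from $e^{-i(\varepsilon_x-\varepsilon_y)t}$, it is the product of three factors:

- the anti-time-ordered exponential of $i\int_0^t\Phi_y$;
- $\mathcal W$ with its argument delayed by $t$;
- the time-ordered exponential of $-i\int_0^t\Phi_x$.

Apply $:\!e^A\!:\,:\!e^{A'}\!:\,=e^{\langle AA'\rangle_v}:\!e^{A+A'}\!:$. The normal-ordered result is $\mathcal W(\Delta^{xy,t})$. Contractions within and between the outer factors give the integral in $-a_{xy}$. Their contractions with the middle factor give $-b_{xy}$. This proves Eq. (7). The same rule in imaginary time gives Eq. (9).

Next we bound the bracket in Eq. (3). In a finite system, Hölder's inequality bounds the trace norm of $\prod_ie^{-s_ih_{x_i}}/Z_v$ by $\max_xp_x\le K$, whenever $s_i\ge0$ and $\sum_is_i=\beta$. Row $x$ of $i[\varphi,\rho]$ therefore has trace norm at most $K|q\mathbf E|\ell$, and $V_t$ preserves this norm.

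The total current of an operator $\varrho$ is $\sum_e(\nabla\varphi')_e(I\varrho)_e=\mathrm{Tr}(i[T,\varphi']\varrho)$, and $\|[T,\varphi']\|\le\nu\ell|qJ\mathbf E'|$. The total current generated by one row is thus bounded uniformly in time and system size. By Eq. (2), its average is the bracket in Eq. (3).

### S2 Time integrals for conductivity

Let $C_i$ be Eq. (4) with $j_i$ in place of $j_{xy}$. Define

$$\Lambda_i(\zeta)=\int_0^\infty\frac{j_i(\omega)}{\omega^2}\,\frac{\cosh(\beta\omega/2)-\cosh\omega(\beta/2-\zeta)}{\sinh(\beta\omega/2)}\,d\omega,\qquad\bar\varepsilon_x=\varepsilon_x-\int_0^\infty\frac{j_{xx}}\omega\,d\omega .$$

Then $\Lambda_i''(\zeta)=-C_i(-i\zeta)$ and $\Lambda_i'(\beta/2)=0$. Set $\Delta=0$ in the exponent of Eq. (9) and integrate twice by parts. For $\mathrm{Re}\,\zeta_i\ge0$ and $\sum_i\zeta_i=\beta$, this gives

$$\mathcal Z(\zeta_1,\zeta_2,\zeta_3)\equiv\frac1{Z_v}\mathrm{Tr}_v\prod_ie^{-\zeta_ih_i}=\exp\Big(-\sum_i[\zeta_i\bar\varepsilon_i+\Lambda_i(\zeta_i)]\Big).\tag{S1}$$

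The result does not depend on the order of the three factors. By (A), $\Lambda_i'$ is bounded in the strip, and

$$\Lambda_i(\tau+it)=\gamma_i|t|+O(1),\qquad\gamma_i=\int_0^\infty C_i(s-i\beta/2)\,ds,\qquad\gamma_i+\gamma_l=\Gamma_{il}.$$

A single $\gamma_i$ may be negative. However, the $t_i=\mathrm{Im}\,\zeta_i$ sum to zero, so one $|t_i|$ is the sum of the other two. If it is $|t_3|$, then $\sum_i\gamma_i|t_i|=\Gamma_{13}|t_1|+\Gamma_{23}|t_2|$. Hence, by (B),

$$|\mathcal Z|\le Ke^{-\gamma\max_i|t_i|}.\tag{S2}$$

This bound justifies all contour shifts below.

For a bond 12, put $Z(\zeta)=\mathcal Z(\beta-\zeta,\zeta,0)$. Inserting the one-jump part of $S$ into $IU(z)S$ gives

$$M_0(z)_{12}=\int_0^\infty dt\,e^{-zt}\int_0^\beta d\tau\,[Z(\tau+it)+Z(\tau-it)].$$

At $z=0$ we shift $\tau$ to $\beta/2$ and obtain the integral in Eq. (15).

To prove the lower bound, write $Z(\beta/2+it)=Z(\beta/2)e^{-it(\bar\varepsilon_2-\bar\varepsilon_1)}\mathcal F(t)$, where

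$$-\ln\mathcal F(t)=\int_0^\infty\frac{(j_1+j_2)(1-\cos\omega t)}{\omega^2\sinh(\beta\omega/2)}\,d\omega=\int_0^{|t|}(|t|-s)(C_1+C_2)(s-i\beta/2)\,ds .$$

Since $j_1+j_2=j_{11}+j_{22}-2j_{12}\ge0$, the function $\mathcal F^{1/2}$ is a limit of compound Poisson characteristic functions. It is therefore positive definite. It also decays exponentially, so its Fourier transform is nonnegative and real analytic, with only isolated zeros. The transform of $\mathcal F$ is the convolution of two such functions and is strictly positive. Thus $m_{12}>0$.

The admissible functions $(C_1+C_2)(s-i\beta/2)$ are bounded by $4ce^{-\kappa|s|}$, and they are equicontinuous by Cauchy's estimate. They form a precompact family. For every limit point, $\mathcal F^{1/2}$ is still positive definite and decays exponentially. Also $|\bar\varepsilon_x|\le K$ and $Z(\beta/2)\ge1/K$. Dominated convergence now gives a uniform bound $m_*>0$.

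### S3 Time integral for Hall mobility

Consider three isolated sites, with arbitrary potentials $\varphi$ and $\varphi'$. Put

$$\mathcal C(\zeta)=Z_v^{-1}\,\mathrm{Tr}\big[e^{-(\beta-\zeta)H}\varphi'e^{-\zeta H}\varphi\big].$$

The current $\sum_e(\nabla\varphi')_e(IV_si[\varphi,\rho])_e$ is the time derivative of $\mathrm{Tr}(\varphi'V_si[\varphi,\rho])$. Its integral over $0<s<t$ is therefore

$$i[\mathcal C(it)-\mathcal C(\beta+it)]=-i\int_0^\beta\mathcal C'(\tau+it)\,d\tau .\tag{S3}$$

We find the limit $t\to\infty$ of the third-order term. By Abel's theorem it equals the limit $z\to0$.

Take $\varphi'=|1\rangle\langle1|$ and $\varphi=|2\rangle\langle2|$, and put $L=T_{12}T_{23}T_{31}$. Site 3 is visited in one of the two propagators, so

$$\mathcal C^{(3)}(\zeta)=-\bar L\,\Pi(\zeta)-L\,\Pi(\beta-\zeta),$$

$$\Pi(\zeta)=\int_0^\zeta ds\int_0^{\zeta-s}ds_1\int_0^{\beta-\zeta}ds_2\;\mathcal Z(s_1+s_2,\ \beta-s-s_1-s_2,\ s).$$

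The part odd in $\mathbf B$ is $i\,\mathrm{Im}L\,[\Pi(\zeta)-\Pi(\beta-\zeta)]$. Differentiating the limits of integration gives

$$\Pi'(\zeta)=\int_0^\zeta ds\int_{\zeta-s}^{\beta-\zeta}d\alpha\;\mathcal Z(\alpha,\ \beta-\alpha-s,\ s).$$

For $\zeta=\tau+it$ we use straight contours, which stay in the domain of Eq. (S1). As $t\to\infty$, the $s$ contour tends to the positive imaginary axis. The $\alpha$ contour tends to the line $\mathrm{Re}\,\alpha=\beta/2$, traversed downward. By Eq. (S2) and dominated convergence,

$$\Pi'(\tau+it)\to\int_0^\infty dt_3\int_{-\infty}^\infty dt_1\,\mathcal Z(\beta/2+it_1,\ \beta/2-it_1-it_3,\ it_3).$$

In the same way $\Pi'(\beta-\tau-it)$ tends to the integral over $t_3<0$. After a contour shift, the sum of the two limits is $\Theta$. The odd part of Eq. (S3) thus tends to $\beta\Theta\,\mathrm{Im}L$.

The other off-diagonal entries follow by permuting the sites, and they form an antisymmetric matrix. The response vanishes for constant $\varphi$, so the diagonal entries are zero. Summing over all entries gives Eq. (23). Finally, $\mathrm{Im}L=-J^3k_{12}k_{23}k_{31}\sin(q\mathbf B\cdot\boldsymbol{\mathcal A})$ by Eq. (1).

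### S4 Sign of the time integral

*Part (a).* We have

$$\Lambda_i(\tfrac\beta3+it)-\Lambda_i(\tfrac\beta3)=\int_0^\infty\frac{j_i(\omega)\,d\omega}{2\omega^2\sinh(\beta\omega/2)}\sum_\pm e^{\pm\beta\omega/6}(1-e^{\mp i\omega t}).$$

If $j_i\ge0$, then $\exp[-i\bar\varepsilon_it-\Lambda_i(\beta/3+it)+\Lambda_i(\beta/3)]$ is a limit of shifted compound Poisson characteristic functions. It therefore equals $\int e^{-i\omega t}\mu_i(d\omega)$ for a probability measure $\mu_i$.

By (B), at least two of the $\gamma_i$ are positive, say $\gamma_1$ and $\gamma_2$. The square-root argument of Sec. S2 shows that $\mu_1$ and $\mu_2$ have strictly positive densities. Equations (24) and (S1) give

$$\Theta=4\pi^2\,\mathcal Z(\tfrac\beta3,\tfrac\beta3,\tfrac\beta3)\int\mu_1(\omega)\mu_2(\omega)\,\mu_3(d\omega)>0 .$$

*Part (b).* Suppose that $\Theta\ge0$ for all site energies. Put $\mathcal Z_0=\exp[-\sum_i\Lambda_i(\zeta_i)]$, and shift the contours in Eq. (24) to any real parts $\tau_i>0$ with $\sum_i\tau_i=\beta$.

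Up to a positive factor, $\Theta$ is then the Fourier transform of $\mathcal Z_0(\tau_1+it_1,\tau_2+it_2,\tau_3+it_3)$ at the point $(\bar\varepsilon_1-\bar\varepsilon_3,\bar\varepsilon_2-\bar\varepsilon_3)$. This function of $(t_1,t_2)$ is therefore positive definite, and so is its restriction to the line $t_2=t_3$. Define

$$\Upsilon(\zeta)=\ln\mathcal Z_0\big(\zeta,\tfrac{\beta-\zeta}2,\tfrac{\beta-\zeta}2\big).$$

For $0<\tau<\beta$, the function $e^{\Upsilon(\tau+it)-\Upsilon(\tau)}$ is a characteristic function. Its fourth central moment is nonnegative:

$$\Upsilon^{(4)}(\tau)+3\Upsilon''(\tau)^2\ge0 .\tag{S4}$$

Now let $\tau\downarrow0$. By (A), $\Upsilon''$ stays bounded. Since $\Lambda_2$ and $\Lambda_3$ are analytic near $\beta/2$,

$$\Upsilon^{(4)}(\tau)=\int_0^\infty\omega^2j_1(\omega)\frac{\cosh\omega(\beta/2-\tau)}{\sinh(\beta\omega/2)}\,d\omega+O(1).$$

By Eq. (5), $\omega^3j_1(\omega)\to(\eta/\pi)(d_1-d_2)\cdot(d_1-d_3)<0$ as $\omega\to\infty$. The hyperbolic ratio behaves as $e^{-\omega\tau}$, so the integral diverges logarithmically to $-\infty$. This contradicts Eq. (S4), and hence $\Theta<0$ for some site energies.
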